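\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\op}{\vartriangleleft}
\newcommand{\po}{\vartriangleright}
\newcommand{\cs}{\mathrel{\#}}
\newcommand{\bb}{\blacksquare}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Fundamental modal logic, finitely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holliday proved that fundamental modal logic is sound and complete for a class of structures $(X,\op,R)$ in which one accessibility relation interprets both $\Box$ and $\Diamond$. His countermodels are infinite. We show that the finite members of the same class suffice, and we determine how large they must be. Every underivable sequent of length $n$ has a countermodel with $O(n^2/\log n)$ states, and some require $\Omega(n^2/\log n)$. More generally, for sequents of modal depth at most $d$, the worst case is $\Theta(n\cdot\min\{d+1,\,n/\log n\})$, uniformly in $n$ and $d$. The proof also decides derivability in time $O(n^2)$. The exponent $2$ is optimal under the Strong Exponential Time Hypothesis.
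\end{abstract}

\section{Introduction}\label{Intro}

The basic classical modal logic is complete for finite frames, but its countermodels can be exponentially large \cite{BRV}, and its decision problem is \textsf{PSPACE}-complete \cite{Ladner}. In this paper, we settle the corresponding questions for \textit{fundamental modal logic}. Its propositional base is Holliday's fundamental logic \cite{Holliday2023}, a common weakening of intuitionistic logic and orthologic. In \cite{Holliday2024}, Holliday adds a normal $\Box$ and a normal $\Diamond$, linked by $\Diamond\neg\varphi\vdash\neg\Box\varphi$, and proves completeness for an elementary class of frames $(X,\op,R)$. His proof uses the frame of filter-ideal pairs of the Lindenbaum-Tarski algebra, so it supplies neither finite countermodels nor a decision procedure.

We strengthen this theorem to completeness for finite frames, with an optimal bound. The number of states needed to refute every underivable sequent of length at most $n$ and modal depth at most $d$ is
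\[\Theta\big(n\cdot\min\{d+1,\ n/\log n\}\big).\]
This is linear for each fixed depth and is $\Theta(n^2/\log n)$ for unrestricted depth. We also decide derivability in quadratic time.

The closest earlier results concern logics that lack either the modalities or the negation. Aguilera and Byd\v{z}ovsk\'y \cite{Aguilera} decide non-modal fundamental logic in polynomial time. Van der Berg et al.\ \cite{Berg} obtain a polynomial-time tableau procedure and polynomial-size models for a lattice-based modal logic with no negation connective and with independent $\Box$ and $\Diamond$. Greco et al.\ \cite{Greco} prove the finite model property for the basic logics of normal lattice expansions and for certain extensions. Later work on modal extensions of fundamental logic includes a Goldblatt-Thomason theorem \cite{Massas}, Lyndon interpolation for the tense expansion \cite{DeDomenico}, and modal translations \cite{HM}. We know of no earlier proof of the finite model property or of decidability for fundamental modal logic itself.

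The main obstacle is that contradictions can arise between the contents of different boxes, as in $\Box p\wedge\Box\neg p\vdash\Box\bot$. We therefore adjoin to the given sequent new terms that collect what lies under the boxes of each subformula, and we show that linearly many suffice. On these terms we run a recursion in the style of Whitman \cite{Whitman}, removing inconsistent subterms from the bottom up as is done for ortholattices \cite{Bruns,Guilloud}. Our truth lemma has the two-sided form familiar from semantic cut elimination \cite{GJ,Greco}, and our states are pairs modeled on those of \cite{Holliday2023,Holliday2024}. The countermodel has one layer for each modal depth. A layer has $O(n)$ states, but it also has at most $2^{O(w)}$ states if only $w$ symbols occur at that depth. Together these estimates save the factor $\log n$.

We recall the logic and its frames in \S~\ref{Background}. The algorithm is given in \S~\ref{Decision}. We build countermodels in \S~\ref{Countermodels} and count their states in \S~\ref{Counting}. Matching lower bounds are proved in \S~\ref{Lower}, and the main theorem is assembled in \S~\ref{Main}. Some remaining questions are collected in \S~\ref{Conclusion}.

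\section{Background}\label{Background}

\subsection{Fundamental modal logic}

Formulas are built from propositional variables, $\bot$, and $\top$ by $\wedge$, $\vee$, $\neg$, $\Box$, and $\Diamond$. A \textit{sequent} is a pair $(\varphi,\psi)$ of formulas. Its \textit{length} is the number of occurrences of variables, constants, and connectives in it. Its \textit{depth} is the greatest number of nested modal operators in it. Logarithms are to base $2$.

\begin{definition}\label{Alg}
A \textit{fundamental modal lattice} is a bounded lattice with unary operations $\neg,\Box,\Diamond$ such that:
\begin{enumerate}
\item $a\wedge\neg a=0$, and $a\leq\neg b$ implies $b\leq\neg a$;
\item $\Box$ preserves finite meets and $\Diamond$ preserves finite joins, including empty ones;
\item $\Diamond\neg a\leq\neg\Box a$.
\end{enumerate}
We write $\varphi\vdash\psi$, and call $(\varphi,\psi)$ \textit{derivable}, if $\varphi\leq\psi$ holds under every valuation in every fundamental modal lattice.
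\end{definition}

By the Lindenbaum-Tarski construction, $\vdash$ is the relation axiomatized in \cite[Definition~6.1]{Holliday2024}. Condition (i) implies that $\neg$ is antitone and that $a\leq\neg\neg a$.

\subsection{Relational semantics}

Let $\op$ and $R$ be binary relations on a nonempty set $X$ of \textit{states}, and let $\po$ be the converse of $\op$. One reads $y\op x$ as ``$y$ is open to $x$.'' The \textit{propositions} are the fixpoints of the closure operator
\[c(U)=\{x\mid \forall y\op x\ \exists z\po y: z\in U\}.\]
They form a lattice with meet $U\cap U'$, join $c(U\cup U')$, top $X$, and bottom $c(\varnothing)$. The remaining connectives are interpreted by
\begin{align*}
\neg U&=\{x\mid \forall y\op x: y\notin U\},\\
\Box U&=\{x\mid \forall y\,(xRy\Rightarrow y\in U)\},\\
\Diamond U&=\{x\mid \forall x'\op x\ \exists y',y: x'Ry'\op y\in U\}.
\end{align*}
A state $z$ \textit{pre-refines} $x$ if every state open to $z$ is open to $x$.

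\begin{definition}\label{Frame}
We call $(X,\op,R)$ an \textit{FM-frame} if it satisfies:
\begin{itemize}
\item[(F1)] if $xRy\po z$, then $\exists x'\op x\ \forall x''\po x'\ \exists y'': x''Ry''\po z$;
\item[(F2)] if $xRy\op z$, then $\exists x'\po x\ \forall x''\op x'\ \exists y'': x''Ry''\op z$;
\item[(F3)] if some state is open to $x$, then some $z\op x$ pre-refines $x$;
\item[(F4)] if $y\op x$, then some $z\op y$ pre-refines $x$.
\end{itemize}
\end{definition}

These are the unified, additive modal frames of \cite{Holliday2024} in which $\op$ is pseudo-reflexive and pseudo-symmetric. Their propositions are closed under $\neg$, $\Box$, and $\Diamond$. A frame \textit{refutes} $(\varphi,\psi)$ if, under some assignment of propositions to the variables, the value of $\varphi$ is not included in that of $\psi$.

\begin{theorem}[\cite{Holliday2024}, Theorem 6.2]\label{Holliday}
We have $\varphi\vdash\psi$ iff no FM-frame refutes $(\varphi,\psi)$.
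\end{theorem}

We will use only the soundness direction of this theorem.

\section{Decision}\label{Decision}

Throughout \S\S~\ref{Decision}--\ref{Counting}, fix a sequent $(\varphi,\psi)$ of length $n$ and depth $d$.

\subsection{Terms}

By a \textit{node} we mean a node of one of the two parse trees. Each node has a \textit{side}. The root $u_\varphi$ of $\varphi$ is \textit{left}, and the root $y_\psi$ of $\psi$ is \textit{right}. The child of a negation has the opposite side to its parent, and every other child has the same side. The \textit{level} $\ell(e)$ of a node $e$ is the number of modal operators strictly above it. Let $w_k$ be the number of nodes of level $k$. Then $w_k\geq1$ for $0\leq k\leq d$, and $\sum_k w_k=n$.

We will build a list of \textit{terms}, consisting of the nodes and some further left terms. A term has a side, a level, a label, and the appropriate number of children, which are earlier terms. So each term $e$ spells out a formula $|e|$. We write $x=x_1\wedge x_2$ to say that $x$ has label $\wedge$ and children $x_1,x_2$, and similarly for other labels. Each left term $x$ of level $k<d$ also has a \textit{projection} $\pi x$, which is an earlier left term of level $k+1$. A left term labeled $\bot$ is \textit{null}, and a right term labeled $\top$ is \textit{full}.

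\begin{definition}\label{Rules}
Given such a list, we define a relation $x\preceq y$ between left terms $x$ and right terms $y$ with $\ell(x)\geq\ell(y)$, and a symmetric relation $x\cs z$ between left terms of arbitrary levels. Write $x\sim e$ for $x\preceq e$ or $x\cs e$, according as $e$ is right or left. The two relations are the least ones closed under all instances of the following rules whose premises and conclusion respect the restriction on levels for $\preceq$:
\begin{center}
\begin{tabular}{lll}
(L$\bot$) & $x\sim e$ & if $x$ is null;\\
(L$\wedge$) & $x\sim e$ & if $x=x_1\wedge x_2$ and $x_i\sim e$ for some $i$;\\
(L$\vee$) & $x\sim e$ & if $x=x_1\vee x_2$ and $x_i\sim e$ for both $i$;\\
(L$\Diamond$) & $x\sim e$ & if $x=\Diamond x_1$, $\ell(x)\geq\ell(e)$, and $x_1\sim e$;\\
(L$\pi$) & $x\cs z$ & if $\ell(x)<\ell(z)$ and $\pi x\cs z$;\\
(L$\neg$) & $x\cs z$ & if $x=\neg y$ and $z\preceq y$;\\[3pt]
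(At) & $x\preceq y$ & if $\ell(x)=\ell(y)$ and both are labeled by the same variable;\\
(R$\top$) & $x\preceq y$ & if $y$ is full;\\
(R$\wedge$) & $x\preceq y$ & if $y=y_1\wedge y_2$ and $x\preceq y_i$ for both $i$;\\
(R$\vee$) & $x\preceq y$ & if $y=y_1\vee y_2$ and $x\preceq y_i$ for some $i$;\\
(R$\neg$) & $x\preceq y$ & if $y=\neg z$ and $x\cs z$;\\
(R$\Box$) & $x\preceq y$ & if $y=\Box y_1$, $\ell(x)=\ell(y)$, and $\pi x\preceq y_1$;\\
(R$\Diamond$) & $x\preceq y$ & if $y=\Diamond y_1$ and $x\preceq y_1$.
\end{tabular}
\end{center}
\end{definition}

The meaning of these relations is given in Proposition~\ref{Sound}. Each premise results from its conclusion by replacing one or both terms with earlier ones. Hence the relations can be computed by recursion, and appending a term does not change them on earlier terms.

The list starts with left terms $\top_k$ and $\bot_k$ of level $k$, labeled $\top$ and $\bot$, for $k=d,\dots,0$. We set $\pi\top_k=\top_{k+1}$ and $\pi\bot_k=\bot_{k+1}$ for $k<d$. We then \textit{insert} the nodes, children before parents. To insert a term $e$ of level $k$:
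\begin{itemize}
\item[1.] If $e$ is left and $k<d$, set
\[\pi e=\begin{cases}
e_1&\text{if }e=\Box e_1,\\
\pi e_1\sqcap\pi e_2&\text{if }e=e_1\wedge e_2,\\
\pi e_1\sqcup\pi e_2&\text{if }e=e_1\vee e_2,\\
\bot_{k+1}&\text{if $e$ is null},\\
\top_{k+1}&\text{otherwise}.
\end{cases}\]
\item[2.] Append $e$ to the list.
\item[3.] If $e$ is left and $e\cs e$, relabel it $\bot$ and, if $k<d$, reset $\pi e=\bot_{k+1}$. If $e$ is right and $\top_k\preceq e$, relabel it $\top$. The former children of a relabeled term stay on the list.
\end{itemize}
Here $\sqcap$ and $\sqcup$ are defined as follows on left terms $z_1,z_2$ of level $j$.
\begin{itemize}
\item If one of $z_1,z_2$ is null, $z_1\sqcap z_2$ is that one. Otherwise, if one is $\top_j$, it is the other. Otherwise it is a new left term $z_1\wedge z_2$ of level $j$.
\item If one of $z_1,z_2$ is $\top_j$, $z_1\sqcup z_2$ is $\top_j$. Otherwise, if one is null, it is the other. Otherwise it is a new left term $z_1\vee z_2$ of level $j$.
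\end{itemize}
A new term is inserted at once by the same three steps. This recursion ends because the level increases.

From now on, labels are those of the finished list. For a left term $x$ and $j\leq d$, put
\[x^j=\pi^{j-\ell(x)}x\quad\text{if }j\geq\ell(x),\qquad\qquad x^j=x\quad\text{if }j\leq\ell(x).\]
A left term of level $j$ is \textit{trivial} if it is null or is $\top_j$.

\subsection{Size and soundness}

\begin{lemma}\label{Shape}
Let $u=u_1\circ u_2$ be a left node with $\circ\in\{\wedge,\vee\}$, and let $\ell(u)<j\leq d$. Then one of the following holds:
\begin{itemize}
\item[\textnormal{(a)}] $u^j=u_1^j\circ u_2^j$, and neither $u_i^j$ is trivial;
\item[\textnormal{(b)}] $u^j$ is null;
\item[\textnormal{(c)}] $\circ=\wedge$ and $\{u_1^j,u_2^j\}=\{u^j,\top_j\}$;
\item[\textnormal{(d)}] $\circ=\vee$, and either $u^j=\top_j\in\{u_1^j,u_2^j\}$, or one $u_i^j$ is null and $u^j$ is the other.
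\end{itemize}
\end{lemma}
\begin{proof}
If $u^j=u_1^j\circ u_2^j$, as is the case for $j=\ell(u)$, then the definition of $\pi$ gives one of (a)--(d) for $j+1$. Each of (b)--(d) passes from $j$ to $j+1$, since $\pi$ sends null terms to null terms and $\top_j$ to $\top_{j+1}$.
\end{proof}

The next two notions refer to the original parse trees. A node of level less than $k$ is \textit{$k$-short} if it has no descendant of level $k$. It is \textit{$k$-branching} if it has two children, neither of which is $k$-short.

\begin{lemma}\label{Size}
For each $k\leq d$:
\begin{enumerate}
\item fewer than $w_k$ nodes are $k$-branching;
\item if the left node $u$ is $k$-short, then $u^k$ is trivial;
\item at most $3w_k$ terms have level $k$. Hence there are at most $3n$ terms in all.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take the nodes of level less than $k$ that are not $k$-short, together with their children of level $k$. They form a forest with at most $w_k$ leaves, in which the $k$-branching nodes are those with two children.

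Part (ii) follows by induction on $u$. The children of a $k$-short node are $k$-short. For $\wedge$ and $\vee$, use Lemma~\ref{Shape}. For $u=\Box u_1$, use $u^k=u_1^k$. In the other cases $\pi u$ is already trivial.

For (iii), new terms of level $k$ are created only during the insertion of a left node $u$ of lower level with two children $u_1,u_2$. At most one is created for each $u$, and only if neither $u_i^k$ is trivial. By (ii), such a $u$ is $k$-branching. So there are at most $w_k+(w_k-1)+2\leq3w_k$ terms of level $k$.
\end{proof}

\begin{proposition}\label{Sound}
The list and the relations $\preceq$ and $\cs$ can be computed in time $O(n^2)$. For each node $e$, the formula $|e|$ is interderivable with the original subformula at $e$. Moreover:
\begin{enumerate}
\item $|x|\vdash\Box|\pi x|$ whenever $\pi x$ is defined;
\item if $x\preceq y$, then $\Diamond^{\ell(x)-\ell(y)}|x|\vdash|y|$;
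\item if $x\cs z$ and $\ell(x)\geq\ell(z)$, then $\Diamond^{\ell(x)-\ell(z)}|x|\vdash\neg|z|$.
\end{enumerate}
In particular, $u_\varphi\preceq y_\psi$ implies $\varphi\vdash\psi$.
\end{proposition}
\begin{proof}
We measure time on a random access machine and keep a table of the relations. When a term is appended, we compute its entries with all terms up to and including itself, in the order of the list. We do this once more if it is relabeled. Each entry takes a bounded number of lookups, so Lemma~\ref{Size} gives the time bound.

The other claims hold at every stage of the construction, by induction. Step~1 respects (i), because $\Box$ preserves finite meets and $\Box a\vee\Box b\leq\Box(a\vee b)$. Given (i), we prove (ii) and (iii) by induction on derivations. For the rules (L$\bot$), (L$\wedge$), and (L$\vee$), use the preservation of finite joins by $\Diamond$ and the equivalence of $a\leq\neg b$ with $b\leq\neg a$. For (L$\neg$), use $a\leq\neg\neg a$. For (R$\Box$), use (i). For (L$\pi$), let $j=\ell(z)-\ell(x)\geq1$. The premise gives $\Diamond^{j-1}|z|\vdash\neg|\pi x|$, whence
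\[\Diamond^j|z|\vdash\Diamond\neg|\pi x|\vdash\neg\Box|\pi x|\vdash\neg|x|.\]
The remaining rules are immediate. Finally, $e\cs e$ gives $|e|\vdash\neg|e|$ and so $|e|\vdash\bot$, while $\top_k\preceq e$ with $\ell(e)=k$ gives $\top\vdash|e|$. Thus Step~3 replaces $|e|$ by an interderivable formula and respects (i).
\end{proof}

We next record what Step~3 achieves. A \textit{test at level $m$} is a left term of level at least $m$ or a right term of level exactly $m$.

\begin{lemma}\label{Clean}\mbox{}
\begin{enumerate}
\item If $x\cs x$, then $x$ is null. If $\top_k\preceq y$ and $\ell(y)=k$, then $y$ is full.
\item No left term $x_1\wedge x_2$ or $\Diamond x_1$ has a null child, and no left term $x_1\vee x_2$ has two null children. No left term $\neg y$ or right term $\Box y$ has a full child.
\item If $e$ is a test at level $m$ and $\top_m\sim e$, then $e$ is null or full. Hence $z\sim e$ for all left terms $z$ of level $m$.
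\item Let $u$ be a left node with $\ell(u)\leq m$, and let $e$ be a test at level $m$. If $u=u_1\wedge u_2$ and $u_i^m\sim e$ for some $i$, or if $u=u_1\vee u_2$ and $u_i^m\sim e$ for both $i$, then $u^m\sim e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds by Step~3 and because no rule yields $\top_k\cs\top_k$.

For (ii), a left term $x$ of one of the excluded forms would satisfy $x\cs x$, by (L$\bot$) or (R$\top$) followed by the rule for its label. A right term $\Box y$ of level $k$ with $y$ full would satisfy $\top_k\preceq\Box y$. Both contradict (i).

Part (iii) follows from (i) if $e$ is right. For left $e$, we use induction on the derivation of $\top_m\cs e$, for all $m$ and $e$ at once. If the last rule acts on $\top_m$, it is (L$\pi$), and the inductive hypothesis applies to its premise. Suppose it acts on $e$. It is not (L$\pi$), since $\ell(e)\geq m$. It is not (L$\wedge$), (L$\vee$), or (L$\Diamond$), by the inductive hypothesis and (ii). It is not (L$\neg$), since the premise $\top_m\preceq y$ would force $\ell(y)=m$ and make $y$ full, contrary to (ii). So it is (L$\bot$).

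For (iv), if $u^m=u_1^m\circ u_2^m$ or $u^m$ is null, apply the appropriate rule. Otherwise we are in case (c) or (d) of Lemma~\ref{Shape}. Case (d) is immediate, and case (c) follows from (iii).
\end{proof}

\section{Countermodels}\label{Countermodels}

We now build a finite FM-frame that refutes $(\varphi,\psi)$ unless $u_\varphi\preceq y_\psi$. A state will consist of a point, which determines what the state accepts, and a set of points, which determines what it rejects.

\subsection{Points}

For a left node $u$, define $\tau(u)\leq\ell(u)$ from the original parse trees. If the parent of $u$ is a left node labeled $\wedge$, $\vee$, or $\Diamond$ there, then $u$ inherits the value of $\tau$ from its parent. Otherwise $\tau(u)=\ell(u)$.

\begin{definition}\label{Points}
For $k\leq d$, the set $P_k$ consists of the following \textit{points}, where $u$ ranges over left nodes. Each point $p$ has a \textit{base} $b(p)$ and a \textit{zone} $\zeta(p)$.
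\begin{center}
\begin{tabular}{llll}
kind & point & base & zone\\\hline
\textit{generic} & $g_k$ & $\top_k$ & $k$\\
\textit{plain} & $(u,k)$ with $\tau(u)\leq k\leq\ell(u)$ & $u$ & $\tau(u)$\\
\textit{projected} & $(u,t,k)$ with $\ell(u)\leq t<k$ & $u^k$ & $k$
\end{tabular}
\end{center}
A point is \textit{null} if its base is null. A plain point $(u,k)$ is \textit{lifted} if $k<\ell(u)$. A projected point $(u,t,k)$ \textit{sees} the zone $s$ if $\max\{s,\ell(u)\}=t$. Define a symmetric relation $\cs$ on $P_k$ as follows:
\begin{itemize}
\item[(a)] if $p$ and $q$ are both lifted, then $p\cs q$ iff one of them is null;
\item[(b)] if $p=(u,t,k)$ and $q=(v,k)$ with $\tau(v)<k$, then $p\cs q$ iff $p$ does not see $\tau(v)$ or $u^t\cs v$, and likewise for $q\cs p$;
\item[(c)] in all other cases, $p\cs q$ iff $b(p)\cs b(q)$.
\end{itemize}
We write $p^\#=\{q\in P_k\mid p\cs q\}$.
\end{definition}

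Intuitively, $(u,k)$ stands for $\Diamond^{\ell(u)-k}|u|$, and $p\cs q$ says that $p$ entails the negation of $q$. The points $(u,t,k)$, as $t$ varies, jointly stand for what $u$ requires of the states $k-\ell(u)$ steps away. Dividing the zones among them will keep the number of states small. Note that the base of any point of $P_k$ that is not lifted has level $k$.

For $k<d$, each $p\in P_k$ has a set $S(p)\subseteq P_{k+1}$ of \textit{successors}:
\[S(p)=\begin{cases}
\{(u,k,k+1)\}&\text{if }p=(u,k)\text{ and }\ell(u)=k,\\
\{(u,t,k+1),(u,k,k+1)\}&\text{if }p=(u,t,k),\\
\{g_{k+1}\}&\text{if $p$ is generic, or lifted and not null},\\
\varnothing&\text{if $p$ is lifted and null}.
\end{cases}\]
Successors have zone $k+1$ and are not lifted. If $p$ is not lifted, its successors have base $\pi b(p)$.

In the other direction, a point $q\in P_{k+1}$ with $\zeta(q)\leq k$ has the form $(v,k+1)$, and we let $\Diamond q$ be the lifted point $(v,k)$. If $\zeta(q)=k+1$, then $\Diamond q$ is undefined. For $I\subseteq P_k$ and $I'\subseteq P_{k+1}$, put
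\[\Box I'=\{p\in P_k\mid S(p)\subseteq I'\},\qquad \bb I=\{q\in P_{k+1}\mid \Diamond q\text{ is undefined or belongs to }I\}.\]

\begin{lemma}\label{Clash}\mbox{}
\begin{enumerate}
\item If $p,q\in P_k$ are not both lifted and $b(p)\cs b(q)$, then $p\cs q$.
\item If $p$ is null, then $p^\#=P_k$. If $p\cs p$ or $p\cs g_k$, then $p$ is null.
\item If $\Diamond q$ is defined, then $(\Diamond q)^\#=\Box(q^\#)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), only clause (b) needs attention, and there $u^k\cs v$ implies $u^t\cs v$ by repeated use of (L$\pi$). Part (ii) follows from (i), clause (a), and Lemma~\ref{Clean}(i),(iii).

For (iii), let $q=(v,k+1)$ with $\tau(v)\leq k$, and let $p\in P_k$. We compare $p\cs(v,k)$ with $S(p)\subseteq q^\#$. If $p$ is lifted and null, both hold. If $p$ is generic, or lifted and not null, both say that $v$ is null. If $p=(u,k)$ with $\ell(u)=k$, its successor sees $\tau(v)$, so both say that $u\cs v$.

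Finally, let $p=(u,t,k)$. If $\tau(v)=k$, then $(u,k,k+1)$ sees $\tau(v)$ and $(u,t,k+1)$ does not, so both conditions say that $u^k\cs v$. If $\tau(v)<k$, then $(u,k,k+1)$ does not see $\tau(v)$, and clause (b) reads the same for $(u,t,k+1)$ and $q$ as for $p$ and $(v,k)$.
\end{proof}

\subsection{Ideals}

\begin{definition}\label{Ideals}
The family $\I_k$ of \textit{ideals} of level $k$ consists of the following subsets of $P_k$:
\begin{itemize}
\item[(I1)] $P_k$, and $p^\#$ for $p\in P_k$;
\item[(I2)] $J(p)=p^\#\cup\{q\mid\zeta(q)=k\}$ for projected $p\in P_k$;
\item[(I3)] $Z_k(a)=\{q\mid \zeta(q)>a\text{ or $q$ is null}\}$ for $0\leq a<k$;
\item[(I4)] $E_k(y)=\{q\mid\zeta(q)>\ell(y)\text{ or }b(q)\preceq y\}$ for right nodes $y$ with $\ell(y)\leq k$;
\item[(I5)] $F_k(e,m)$, where $k<m\leq d$ and $e$ is either a right node of level $m$ or the base of a point of $P_m$ with zone $m$. A point $q$ that is not lifted belongs to this set iff $b(q)^m\sim e$. A lifted point belongs to it iff the point is null or $\top_m\sim e$.
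\end{itemize}
A subset of $P_k$ is \textit{closed} if it is an intersection of ideals. We write $\cl A$ for the least closed set including $A$.
\end{definition}

In (I5), $e$ is a test at level $m$. In (I4), if $\ell(y)=k$, then $E_k(y)=\{q\mid b(q)\preceq y\}$. We also write $J(g_{k+1})$ for $Z_{k+1}(k)$, which agrees with the formula in (I2).

\begin{lemma}\label{Closure}
Let $k<d$. If $I'\in\I_{k+1}$, then $\Box I'\in\I_k$. If $I\in\I_k$, then $\bb I$ is closed. Moreover,
\begin{equation}\label{Black}
\bb(p^\#)=\bigcap_{p'\in S(p)}J(p')\qquad\text{and}\qquad \bb J(u,t,k)=J(u,t,k+1).
\end{equation}
\end{lemma}
\begin{proof}
If $\zeta(q)\leq k$, then $\Box(q^\#)=(\Diamond q)^\#$ by Lemma~\ref{Clash}(iii). If $\zeta(q)=k+1$, then clause (c) governs the relation of $q$ to any successor, so $\Box(q^\#)=F_k(b(q),k+1)$. Similarly, $\Box E_{k+1}(y)=F_k(y,k+1)$ if $\ell(y)=k+1$, and $\Box F_{k+1}(e,m)=F_k(e,m)$. Every other ideal of level $k+1$ contains all points of zone $k+1$, so $\Box$ sends it to $P_k$.

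The first equation in (\ref{Black}) restates Lemma~\ref{Clash}(iii). In the second, both sides contain all points of zone $k$ or $k+1$, since $(u,t,k+1)$ does not see $k$. On lower zones they agree by clause (b). Finally, $\Diamond$ preserves bases and zones, so
\[\bb P_k=P_{k+1},\qquad \bb Z_k(a)=Z_{k+1}(a),\qquad \bb E_k(y)=E_{k+1}(y).\]
Since $\Diamond q$ is always lifted, $\bb F_k(e,m)$ is $P_{k+1}$ or $Z_{k+1}(k)$.
\end{proof}

\begin{lemma}\label{Good}
Every closed set $A\subseteq P_k$ contains the null points of $P_k$ and satisfies the following for all left nodes $u$:
\begin{enumerate}
\item if $u=u_1\wedge u_2$, $\ell(u)=k$, and some $(u_i,k)$ is in $A$, then $(u,k)\in A$;
\item if $u=u_1\vee u_2$, $\ell(u)=k$, and both $(u_i,k)$ are in $A$, then $(u,k)\in A$;
\item if $u=\Diamond u_1$, $\ell(u)=k$, and $(u_1,k)\in A$, then $(u,k)\in A$;
\item if $u=\Box u_1$, $\ell(u_1)=k$, and $(u_1,k)\in A$, then $(u,k-1,k)\in A$.
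\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $A$ is an ideal. The claim about null points is clear from (L$\bot$) and Lemma~\ref{Clash}(ii).

In each of (i)--(iii), the points involved are plain and have the same zone $s$. The only lifted one is $(u_1,k)$ in (iii), and it is not null by Lemma~\ref{Clean}(ii). If $A=q^\#$ with $q$ lifted, then (i) and (ii) follow from (L$\wedge$) and (L$\vee$), while the premise of (iii) makes $q$ null, so that $A=P_k$.

Suppose $A$ is $q^\#$ with $q$ not lifted, or $J(q)$, or $E_k(y)$. Then either $A$ contains all points of zone $s$, or there is a term $e$ of level at most $k$ such that a plain point $(v,k)$ of zone $s$ belongs to $A$ iff $v\sim e$. So (L$\wedge$), (L$\vee$), and (L$\Diamond$) give (i)--(iii).

If $A=Z_k(a)$, then either $s>a$ or the premises fail by Lemma~\ref{Clean}(ii). If $A=F_k(e,m)$, then (i) and (ii) are Lemma~\ref{Clean}(iv). The premise of (iii) gives $\top_m\sim e$, so that $A=P_k$ by Lemma~\ref{Clean}(iii).

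In (iv), both points have zone $k$ and base $u_1$, and neither is lifted. So only ideals of the form $q^\#$ can distinguish them. If $(u_1,k)\cs q$, then $u_1\cs b(q)$ by clause (c), and hence $(u,k-1,k)\cs q$ by Lemma~\ref{Clash}(i).
\end{proof}

\subsection{The frame}

Call two points of $P_k$ \textit{equivalent} if they belong to the same ideals. Equivalent points $p,p'$ satisfy $p^\#=p'^\#$, since $\cs$ is symmetric and each $q^\#$ is an ideal. Write $[p,I]$ for the pair consisting of the equivalence class of $p$ and the ideal $I$.

\begin{definition}\label{TheFrame}
Let $X$ be the disjoint union of $X_0,\dots,X_d$, where $X_k$ consists of the pairs
\[[p,p^\#]\text{ and }[p,P_k]\text{ for }p\in P_k,\qquad [p,J(p)]\text{ for projected }p\in P_k,\qquad [g_k,I]\text{ for }I\in\I_k.\]
For $[p,I]\in X_k$ and $[q,I']\in X_j$, define:
\begin{itemize}
\item $[p,I]\op[q,I']$ iff $j=k$ and $q\notin I$;
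\item $[p,I]\,R\,[q,I']$ iff $j=k+1$, $q\in\cl S(p)$, and $\bb I\subseteq I'$.
\end{itemize}
\end{definition}

The set $\cl S(p)$ depends only on the class of $p$, because $S(p)\subseteq I'$ iff $p\in\Box I'$, and $\Box$ sends ideals to ideals. So $R$ is well defined. Every point and every ideal occurs in a state. We will use two further properties of each $[p,I]\in X_k$:
\begin{itemize}
\item[(A)] $p^\#\subseteq I$;
\item[(B)] if $k<d$, then $\bb I$ is the intersection of the ideals of the $R$-successors of $[p,I]$.
\end{itemize}
An empty intersection here is $P_{k+1}$. Property (A) is clear, given that $g_k^\#$ consists of the null points. Property (B) is trivial for $[p,P_k]$. For $[p,p^\#]$ and $[p,J(p)]$, it follows from (\ref{Black}), using successors of the form $[p',J(p')]$. For $[g_k,I]$, use the successors $[g_{k+1},I']$ with $I'\supseteq\bb I$ and the fact that $\bb I$ is closed.

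\begin{proposition}\label{IsFrame}
$(X,\op,R)$ is an FM-frame.
\end{proposition}
\begin{proof}
Let $x=[p,I]\in X_k$.

For (F1), suppose $xRy\po z=[q,I']$. The point of $y$ lies in $\cl S(p)$ but not in $I'$, so $p\notin\Box I'$. Thus $x'=[g_k,\Box I']$ is open to $x$. If $x''=[p'',I'']\po x'$, then $p''\notin\Box I'$, so there is a $q''\in S(p'')\setminus I'$. Then $x''R[q'',P_{k+1}]\po z$.

For (F2), suppose $xRy\op z=[q,I']$. The ideal of $y$ includes $\bb I$ and omits $q$, so $\Diamond q$ is defined and not in $I$. Thus $x$ is open to $x'=[\Diamond q,P_k]$. If $x''=[p'',I'']\op x'$, then $q\notin\bb I''$. By (B), some $R$-successor of $x''$ has an ideal omitting $q$, and it is open to $z$.

For (F3) and (F4), let $z=[p,p^\#]$, which pre-refines $x$, and suppose $y=[q,I']\op x$. Then $p\notin I'$, so $p$ is not null. Hence $p\notin p^\#$, that is, $z\op x$. By (A) we also have $p\notin q^\#$. Hence $q\notin p^\#$, that is, $z\op y$.
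\end{proof}

\begin{lemma}\label{Operations}
The propositions of $(X,\op,R)$ are exactly the sets
\[U=\bigcup_{k\leq d}\{[p,I]\in X_k\mid p\in U_k\},\]
where each $U_k\subseteq P_k$ is closed. Meets are levelwise intersections, and joins are levelwise closures of unions. Moreover, with $k<d$ in the last two equations,
\begin{align*}
(\neg U)_k&=\{p\mid p\cs q\text{ for all }q\in U_k\},\\
(\Box U)_k&=\Box(U_{k+1}),\\
(\Diamond U)_k&=\cl\{\Diamond q\mid q\in U_{k+1}\text{ and $\Diamond q$ is defined}\}.
\end{align*}
\end{lemma}
\begin{proof}
For any set $U$ of states, let $U_k$ be the set of points occurring in $U\cap X_k$. A state $[p,I]\in X_k$ lies in $c(U)$ iff every ideal omitting $p$ omits a point of $U_k$, that is, iff $p\in\cl U_k$. This gives the description of propositions, meets, and joins.

Now let $U$ be a proposition. We have $[p,I]\in\neg U$ iff $p\in I'$ for all states $[q,I']$ with $q\in U_k$. By (A) and the presence of $[q,q^\#]$, this says that $p\in q^\#$ for all $q\in U_k$.

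The points of the $R$-successors of $[p,I]$ are exactly those in $\cl S(p)$. This gives the equation for $\Box$.

Finally, by (B), a state $[q,I']\in X_k$ has an $R$-successor that is open to a member of $U$ iff $U_{k+1}\not\subseteq\bb I'$. So $[p,I]\in\Diamond U$ iff $p$ lies in every $I'\in\I_k$ with $U_{k+1}\subseteq\bb I'$. This is the equation for $\Diamond$.
\end{proof}

Assign to each variable $r$ the proposition whose $k$th component is
\[\cl\{(u,k)\mid u\text{ is a left node of level $k$ labeled }r\}.\]
Write $\sem{e}$ for the resulting value of $|e|$.

\begin{proposition}\label{Truth}
If $u$ is a left node of level $k$, then $(u,k)\in\sem{u}_k$. If $y$ is a right node of level $k$, then $\sem{y}_k\subseteq E_k(y)$. Consequently, $(X,\op,R)$ refutes $(\varphi,\psi)$ unless $u_\varphi\preceq y_\psi$.
\end{proposition}
\begin{proof}
We prove the first two claims by simultaneous induction, using Lemma~\ref{Operations}.

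For left nodes, the cases of variables and $\top$ are trivial, and those of $\bot$, $\wedge$, and $\vee$ follow from Lemma~\ref{Good}. If $u=\Box u_1$, then $(u_1,k+1)\in\sem{u_1}_{k+1}$. By Lemma~\ref{Good}(iv), this set also contains $(u,k,k+1)$, the only successor of $(u,k)$. If $u=\Diamond u_1$, then $\tau(u_1)=\tau(u)\leq k$. So $(u_1,k)=\Diamond(u_1,k+1)$ lies in $\sem{u}_k$, and Lemma~\ref{Good}(iii) applies. If $u=\neg y$ and $q\in\sem{y}_k$, then $b(q)\preceq y$. Hence $u\cs b(q)$ by (L$\neg$), and $(u,k)\cs q$ by Lemma~\ref{Clash}(i).

For right nodes, the cases of variables, $\top$, $\bot$, $\wedge$, and $\vee$ follow from (At), (R$\top$), (R$\wedge$), (R$\vee$), and the fact that $E_k(y)$ is closed. If $y=\neg u$ and $p\in\sem{y}_k$, then $p\cs(u,k)$. Here $\tau(u)=k=\ell(u)$, so clause (c) gives $b(p)\cs u$, and (R$\neg$) applies. If $y=\Diamond y_1$, $q\in\sem{y_1}_{k+1}$, and $\Diamond q$ is defined, then $b(\Diamond q)=b(q)\preceq y_1$. So $\Diamond q\in E_k(y)$ by (R$\Diamond$), which suffices as $E_k(y)$ is closed.

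Lastly, let $y=\Box y_1$ and $p\in\sem{y}_k$, so that $S(p)\subseteq E_{k+1}(y_1)$. If $p$ is not lifted, then $\pi b(p)\preceq y_1$, and (R$\Box$) applies. If $p$ were lifted and not null, we would have $\top_{k+1}\preceq y_1$, contrary to Lemma~\ref{Clean}(i),(ii). And null points belong to $E_k(y)$.

If $u_\varphi\not\preceq y_\psi$, it follows that the state $[(u_\varphi,0),P_0]$ lies in $\sem{u_\varphi}$ but not in $\sem{y_\psi}$. These propositions are the values of $\varphi$ and $\psi$, by Propositions~\ref{Sound} and~\ref{IsFrame} and soundness.
\end{proof}

\section{Counting}\label{Counting}

Fix $k\leq d$, and let $\kappa$ be the number of equivalence classes in $P_k$. Then
\begin{equation}\label{States}
|X_k|\leq3\kappa+|\I_k|,
\end{equation}
and there are at most $2\kappa+1$ ideals of types (I1) and (I2).

\subsection{A linear bound}

\begin{proposition}\label{Linear}
$|X_k|=O(n)$.
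\end{proposition}
\begin{proof}
There are at most $n+1$ plain or generic points. The class of a projected point $(u,t,k)$ is determined by the term $u^t$ and by whether $t=\ell(u)$. Indeed, $u^t$ determines $t$ and the base $u^k$. The point sees all zones $s\leq t$ if $t=\ell(u)$, and only the zone $t$ otherwise. So $\kappa=O(n)$ by Lemma~\ref{Size}.

There are at most $n$ ideals of each of the types (I3) and (I4). In (I5), $m$ is $\ell(e)$ or $\tau(e)$, so there are at most $6n$ ideals of that type. Now apply (\ref{States}).
\end{proof}

\subsection{Narrow levels}

We next bound $|X_k|$ in terms of $w=w_k$ alone. The key is that the nodes of lower level, however many there are, can distinguish deeper nodes in only a few ways.

Let $V$ be the set of left nodes of level at least $k$. The \textit{trace} of a term $e$ of level at most $k$ is
\[T(e)=\{v\in V\mid v\sim e\}.\]
For $0\leq s<k$, define a partial function $T_s$ on nodes. Put $T_s(u)=T(u^s)$ for left nodes $u$ with $\ell(u)\leq k$, and $T_s(y)=T(y)$ for right nodes $y$ with $s\leq\ell(y)\leq k$.

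\begin{lemma}\label{Traces}
For each $s<k$, the function $T_s$ takes at most $3w$ values.
\end{lemma}
\begin{proof}
Consider the subsets of $V$ that contain all null nodes of $V$, contain $v_1\wedge v_2\in V$ or $\Diamond v_1\in V$ whenever they contain a child of it, and contain $v_1\vee v_2\in V$ whenever they contain both children. They form a lattice with intersection as meet and top $1=V$. By Lemma~\ref{Clean}(ii), its bottom $0$ is the set of null nodes of $V$. All traces belong to this lattice. Null terms have trace $1$, and $T(\top_j)=0$ for $j\leq k$ by Lemma~\ref{Clean}(iii).

Suppose $\ell(e)<k$. The only rules acting on $v\in V$ that can yield $v\sim e$ are (L$\bot$), (L$\wedge$), (L$\vee$), and (L$\Diamond$). So $T(e)$ is the least element of the lattice containing all $v$ for which $v\sim e$ follows by a rule acting on $e$. The level restrictions exclude (At), (R$\Box$), and the use of (L$\Diamond$) on $e$. For right terms of level less than $k$, we obtain
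\begin{align*}
T(y_1\wedge y_2)&=T(y_1)\wedge T(y_2), & T(\Diamond y)&=T(y),\\
T(y_1\vee y_2)&=T(y_1)\vee T(y_2), & T(\neg x)&=T(x),
\end{align*}
and in the other cases the trace is $0$ or $1$. For left terms $x$ of level less than $k$, we obtain
\begin{equation}\label{LeftTrace}
T(x)=T(\pi x)\vee\begin{cases}
1&\text{if $x$ is null},\\
T(x_1)\vee T(x_2)&\text{if }x=x_1\wedge x_2,\\
T(x_1)\wedge T(x_2)&\text{if }x=x_1\vee x_2,\\
T(y)&\text{if }x=\neg y,\\
0&\text{otherwise}.
\end{cases}
\end{equation}

Let $u=u_1\circ u_2$ be a left node of level less than $k$ that is not $k$-branching, and let $\bullet$ be the lattice operation dual to $\circ$. We claim that
\begin{equation}\label{Binary}
T(u^j)\in\{1,\ T(u_1^j)\bullet T(u_2^j)\}\qquad\text{for }\ell(u)\leq j\leq k.
\end{equation}
We argue by downward induction on $j$. In cases (b)--(d) of Lemma~\ref{Shape}, the claim follows from the traces of trivial terms. These cases cover $j=k$, because one $u_i^k$ is trivial by Lemma~\ref{Size}(ii). In the remaining case, $j<k$ and $u^j=u_1^j\circ u_2^j$, so
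\[T(u^j)=T(u^{j+1})\vee\big(T(u_1^j)\bullet T(u_2^j)\big).\]
Since $T(u_i^{j+1})\subseteq T(u_i^j)$ by (\ref{LeftTrace}), the inductive hypothesis shows that the first joinand is either $1$ or below the second. This proves (\ref{Binary}).

Now let $e$ be any node in the domain of $T_s$ that has level less than $k$ and is not $k$-branching. We claim that $T_s(e)$ is $0$, or $1$, or the value of $T_s$ at its only child, or the meet or join of the values at its two children. For right nodes, this follows from the equations above. (If $e=\neg x$, then $s\leq\ell(x)$, so $x^s=x$.) For left conjunctions and disjunctions, it is (\ref{Binary}) with $j=\max\{s,\ell(e)\}$. For a left node $e=\Box u$, we have $T_s(e)=T_s(u)$, by (\ref{LeftTrace}) if $s\leq\ell(e)$ and by $e^s=u^s$ otherwise. For a left node $e=\neg y$, the value is $T_s(y)$ if $s\leq\ell(e)$ and is $0$ otherwise. All other left nodes have value $0$ or $1$.

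It follows by induction that $k$-short nodes have value $0$ or $1$. If $e$ as above has two children, one of them is $k$-short. So in every case $T_s(e)$ is $0$, $1$, or the value at a child. Descending, we find that every value other than $0$ and $1$ is taken at a node of level $k$ or at a $k$-branching node. By Lemma~\ref{Size}(i), there are at most $2+w+(w-1)\leq3w$ values.
\end{proof}

\begin{proposition}\label{Narrow}
$|X_k|\leq2^{O(w)}$.
\end{proposition}
\begin{proof}
Let $H$ be the set of zones less than $k$ of points of $P_k$. If $\tau(v)<k\leq\ell(v)$, then $v$ or one of its ancestors has level $k$ and the same value of $\tau$. Hence $|H|\leq w$.

We first bound $\kappa$. The null points are all equivalent. At most $w+1$ points are neither lifted nor projected.

Consider a projected point $(u,t,k)$. The zones in $H$ that it sees form an initial segment of $H$ or a singleton, and $u^t=u^s$ for each such zone $s$. Inspecting Definitions~\ref{Points} and~\ref{Ideals}, its class is determined by its base, this subset of $H$, and the value $T_s(u)$ for the least $s$ in the subset, if there is one. By Lemmas~\ref{Size} and~\ref{Traces}, this gives at most $3w\cdot(2w+1)\cdot3w$ classes.

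Consider a lifted point $(v,k)$ that is not null. We claim that its class is determined by:
\begin{itemize}
\item its zone $s\in H\cup\{k\}$;
\item the set of terms $e$ of level $k$ with $v\sim e$;
\item if $s<k$, the set of values of $T_s$ that contain $v$.
\end{itemize}
Indeed, clause (a) of Definition~\ref{Points} does not depend on $v$, and clause (c) tests $v$ against a term of level $k$. Clause (b) either holds because of $s$ or tests whether $v\in T_s(u)$. This accounts for (I1) and (I2). Membership in (I3) depends only on $s$, and membership in (I5) does not depend on $v$. In (I4), either $s>\ell(y)$, or $y$ has level $k$, or the test is whether $v\in T_s(y)$. So there are at most $(w+1)2^{6w}$ such classes, and $\kappa\leq2^{O(w)}$.

It remains to count the ideals of types (I3)--(I5). The ideal $Z_k(a)$ is determined by the initial segment $\{s\in H\mid s\leq a\}$, so there are at most $w+1$ of these. There are at most $w$ ideals $E_k(y)$ with $\ell(y)=k$. One with $\ell(y)<k$ is determined by an initial segment of $H$ and $T_0(y)$, so there are at most $3w(w+1)$ of these. Finally, $F_k(e,m)$ is determined by the set of left terms $z$ of level $k$ with $z^m\sim e$, so there are at most $2^{3w}$ of these. Now apply (\ref{States}).
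\end{proof}

\begin{proposition}\label{Total}
$|X|=O(n\cdot\min\{d+1,\,n/\log n\})$.
\end{proposition}
\begin{proof}
By Propositions~\ref{Linear} and~\ref{Narrow}, there is an absolute constant $C$ such that
\[|X_k|\leq\min\{Cn,\,2^{Cw_k}\}\]
for all $k$. So $|X|\leq Cn(d+1)$. There are at most $n$ levels, and those with $w_k\leq(\log n)/(2C)$ have at most $\sqrt n$ states each. Since $\sum_kw_k=n$, there are at most $2Cn/\log n$ other levels. Hence $|X|\leq n^{3/2}+2C^2n^2/\log n$.
\end{proof}

\section{Lower bounds}\label{Lower}

\subsection{States}

The proof of Proposition~\ref{Total} suggests where to look for a worst case: about $n/\log n$ levels of width about $\log n$, each requiring about $n$ states. We construct such sequents without using $\neg$ or $\Diamond$. The proof is a fooling-set argument of the kind used in communication complexity.

Let $m\geq2$, $h\geq0$, $M=2^m$, and $A=\{1,\dots,m\}\times\{0,1\}$. There are $M$ subsets of $A$ containing exactly one of $(i,0)$ and $(i,1)$ for each $i$. Using a Gray code, list them as $C_1,\dots,C_M$ so that $C_{l+1}$ is obtained from $C_l$ by removing one element $a_l$ and adding one element $a_l'$. Take variables $r_a,s_a$ for $a\in A$, and define
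\begin{align*}
\alpha_a&=s_a\wedge\bigwedge_{a'\neq a}r_{a'}, & \beta_1&=\bigvee_{a\in C_1}s_a,\\
\gamma&=\Box\bot\wedge\bigwedge_{a\in A}r_a, & \beta_{l+1}&=(\beta_l\wedge r_{a_l})\vee s_{a_l'}.
\end{align*}
If $h=0$, omit the conjunct $\Box\bot$ from $\gamma$. For $0\leq j\leq h$, let
\[\varphi_j=\Box^j\gamma\wedge\bigwedge_{i=1}^m\big(\Box^j\alpha_{(i,0)}\vee\Box^j\alpha_{(i,1)}\big).\]
The sequent $(\varphi_h,\Box^h\beta_M)$ has length $O(mh+2^m)$. Its depth is $h+1$ if $h>0$, and $0$ otherwise.

\begin{proposition}\label{LowerStates}
The sequent $(\varphi_h,\Box^h\beta_M)$ is not derivable, and every FM-frame refuting it has at least $(h+1)2^m$ states.
\end{proposition}
\begin{proof}
Let $L$ be the lattice of those subsets of $A\cup\{*\}$ that contain $*$ whenever they contain both $(i,0)$ and $(i,1)$ for some $i$. Let $\neg$ send $0$ to $1$ and every other element of $L$ to $0$. Give $L^{h+1}$ the coordinatewise order and negation, and put
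\[\Box(x_0,\dots,x_h)=(x_1,\dots,x_h,1),\qquad\Diamond(x_0,\dots,x_h)=(x_1,\dots,x_h,0).\]
This is a fundamental modal lattice. In every coordinate, interpret $s_a$ as $\{a\}$ and $r_a$ as the complement of $\{a\}$. In coordinate $h$, the value of $\alpha_a$ is $\{a\}$, that of $\gamma$ is $\{*\}$, and by induction that of $\beta_l$ is $C_l$. So in coordinate $0$, the value of $\varphi_h$ contains $*$, while that of $\Box^h\beta_M$ is $C_M$. Hence the sequent is not derivable.

Now take a refuting valuation on an FM-frame, and identify formulas with their values. By induction on $l$, we have $\alpha_a\leq\beta_l$ for $a\in C_l$. Also $\gamma\wedge\beta_l\leq\beta_{l+1}$ for $l<M$, so $\gamma\wedge\beta_l\leq\beta_M$ for all $l$. Since $\Box$ preserves finite meets, $\varphi_h\leq\Box^{h-j}\varphi_j$. If we had $\varphi_j\leq\Box^j\beta_l$, it would follow that
\[\varphi_h\leq\Box^{h-j}(\Box^j\gamma\wedge\Box^j\beta_l)\leq\Box^h\beta_M.\]
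So $\varphi_j\not\leq\Box^j\beta_l$ for all $j\leq h$ and $l\leq M$. As $\Box^j\beta_l$ is a fixpoint of $c$, there is a state $x_{j,l}$ that is open to some member of $\varphi_j$ and to no member of $\Box^j\beta_l$.

We show that these $(h+1)M$ states are distinct. If $j<j'$, then $\varphi_j\leq\Box^{j+1}\bot\leq\Box^{j'}\beta_{l'}$. So $x_{j,l}$ is open to a member of $\Box^{j'}\beta_{l'}$ and differs from $x_{j',l'}$. If $l\neq l'$, then $C_l\cup C_{l'}$ contains both $(i,0)$ and $(i,1)$ for some $i$, so $\varphi_j\leq\Box^j\beta_l\vee\Box^j\beta_{l'}$. A state open to a member of a join is open to a member of one of the joinands. So $x_{j,l}$ is open to a member of $\Box^j\beta_{l'}$ and differs from $x_{j,l'}$.
\end{proof}

\subsection{Time}

The Strong Exponential Time Hypothesis (SETH) has the following consequence for the orthogonal vectors problem \cite{IPZ,Williams}. For each $\varepsilon>0$ there is a $K$ such that no algorithm decides in time $O(N^{2-\varepsilon})$, given two families $\mathcal A,\mathcal B$ of $N$ subsets of a set of size $K\log N$, whether every member of $\mathcal A$ meets every member of $\mathcal B$. This problem has a direct encoding in lattice terms.

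\begin{proposition}\label{LowerTime}
Under SETH, derivability is not decidable in time $O(n^{2-\varepsilon})$ for any $\varepsilon>0$.
\end{proposition}
\begin{proof}
The sequent $(\bigvee_{A\in\mathcal A}\bigwedge_{i\in A}r_i,\ \bigwedge_{B\in\mathcal B}\bigvee_{i\in B}r_i)$ has length $O(N\log N)$. If every $A$ meets every $B$, it holds in all bounded lattices. If $A\cap B=\varnothing$, it fails under the classical valuation that makes exactly the $r_i$ with $i\in A$ true. So an $O(n^{2-\varepsilon})$ algorithm would solve the problem in time $O(N^{2-\varepsilon/2})$ for every $K$.
\end{proof}

\section{Finite completeness}\label{Main}

We can now state the strengthening of Theorem~\ref{Holliday}.

\begin{theorem}\label{MainThm}
Fundamental modal logic is sound and complete with respect to the finite FM-frames. Moreover:
\begin{enumerate}
\item Let $N(n,d)$ be the least number such that every underivable sequent of length at most $n$ and depth at most $d$ is refuted by an FM-frame with at most that many states. There are constants $c_1,c_2>0$ such that, for all $n\geq2$ and $d\geq0$,
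\[c_1\,n\min\Big\{d+1,\frac{n}{\log n}\Big\}\ \leq\ N(n,d)\ \leq\ c_2\,n\min\Big\{d+1,\frac{n}{\log n}\Big\}.\]
\item Derivability of a sequent of length $n$ is decidable in time $O(n^2)$. For an underivable sequent, a countermodel within the upper bound of \textnormal{(i)} can be constructed in polynomial time.
\item Under SETH, the exponent $2$ in \textnormal{(ii)} cannot be lowered.
\end{enumerate}
\end{theorem}
\begin{proof}
Soundness is part of Theorem~\ref{Holliday}. If $u_\varphi\preceq y_\psi$, then $\varphi\vdash\psi$ by Proposition~\ref{Sound}. Otherwise, by Propositions~\ref{IsFrame} and~\ref{Truth}, the finite FM-frame of Definition~\ref{TheFrame} refutes the sequent. This proves completeness for finite FM-frames, and Proposition~\ref{Total} gives the upper bound in (i).

It also shows that $\varphi\vdash\psi$ iff $u_\varphi\preceq y_\psi$, which takes time $O(n^2)$ to test. Definitions~\ref{Points} and~\ref{Ideals} list polynomially many points and ideals, and membership is read off from the table of $\preceq$ and $\cs$. So the frame and its valuation can be computed in polynomial time. This proves (ii), and (iii) is Proposition~\ref{LowerTime}.

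For the lower bound in (i), we may assume that $n$ is large, since $N(n,d)\geq1$. In Proposition~\ref{LowerStates}, take
\[h=\min\{\max\{d-1,0\},\ \lfloor2^m/m\rfloor\}.\]
The sequent has depth at most $d$ and length at most $K2^m$, for an absolute constant $K$. Choose the largest $m$ with $K2^m\leq n$. Then $2^m=\Theta(n)$, and
\[N(n,d)\geq(h+1)2^m\geq2^m\min\{(d+1)/2,\ 2^m/m\},\]
as required.
\end{proof}

\section{Conclusion}\label{Conclusion}

Adding $\Box$ and $\Diamond$ to fundamental logic keeps it tractable, and the size of the countermodels required in Holliday's semantics is now known up to a constant factor. It is natural to ask the same questions for the two further interaction principles studied in \cite[\S~4]{Holliday2024}, namely $\neg\Diamond a\leq\Box\neg a$ and $\neg\Box a\leq\Diamond\neg a$. The algebra in the proof of Proposition~\ref{LowerStates} satisfies both, so our lower bound on states applies to these extensions as well. Our upper bounds are proved only for fundamental modal logic itself. Another question is the optimal size of countermodels when a sequent is measured by its number of distinct subformulas, since Lemmas~\ref{Size} and~\ref{Traces} rely on formulas being trees.

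\end{document}
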